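\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\col}{col}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Covering and avoiding: from rationals to residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite list of linear covering and avoidance conditions can be satisfied modulo every large prime if and only if it can be satisfied in the rationals. The theorem of Haight and Ruzsa on sets with many differences and few $k$-fold sums is the case of the nonnegative rationals. We obtain an analogue of Rado's theorem, and we show that Ruzsa's exponent $1-2^{-k}$ is exact for linear coverings by $kA$.
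\end{abstract}

\maketitle

\section{Introduction}

This paper is about the linear equations that a set is obliged to solve, once it is known to solve some others.

If $A$ is the set of nonnegative rationals, then $A-A=\Q$, while $-1$ is not in the set $kA$ of $k$-fold sums. This seems to depend on the ordering, which finite groups lack. Haight \cite{H73} found nevertheless that in a suitable $\Z_q$ there is a set with $A-A=\Z_q$ and $kA\ne\Z_q$. Ruzsa \cite{Ru} proved that for all large $q$ one can even have $|kA|<q^{1-\delta}$ with $\delta=\delta(k)>0$, and that always
\begin{equation}\label{ruzsa}
|kA|\ge |A-A|^{1-2^{-k}} .
\end{equation}

We will show that the likeness to the rationals is a general law. Whatever a set of rationals can cover and avoid by means of finitely many systems of linear equations, a set of residues can cover and avoid too, and the avoidance comes with a power saving. We then use the underlying criterion to show that the exponent in \eqref{ruzsa} is exact for linear coverings.

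For single linear forms the comparison problem is solved. After work of Nathanson \cite{Na}, Kravitz \cite{Kr} determined when one form can be surjective on a set while another has a small image, and Pebody \cite{Pe} treated several forms at once. Mili\'cevi\'c \cite{Mi} studied polynomials. In the criteria of Kravitz and Pebody the only obstruction is a single substitution. For systems, substitutions can be iterated, and this iteration produces both Rado's condition and the number $2^k$.

The main idea of our construction is due to Haight and Ruzsa. It is to describe the set by a function which is linear in each coordinate, with slopes dictated by earlier coordinates, and to use induction on the number of distinct arguments. The criterion of Section \ref{forced} is modelled on Rado's columns condition \cite{Ra}. Identifying and then ordering the variables is also familiar in unification theory \cite{BS}.

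We do not determine the best exponent in \eqref{ruzsa} for sets of integers. In Section \ref{other} we settle the corresponding question for noncommutative groups and for Hausdorff dimension.

\section{The main results}

Let $G$ be $\Q$ or $\Z_q$. For a set $A\subset G$ and an integer matrix $M$ with $m$ rows and $N$ columns write
\[ M(A)=\{Mx : x_1,\dots,x_N\in A\}\subset G^m . \]
A \emph{covering condition} on $A$ is a requirement of the form
\[ P(A)\supset Q(G), \]
where $P,Q$ are integer matrices with the same number of rows. Examples are $A-A=G$, or that $A$ contains a five-term progression with every difference. An \emph{avoidance condition} is a requirement of the form
\[ t\notin M(A), \]
where $t$ is an integer vector, possibly $0$.

\begin{Th}\label{transfer}
For a finite list of covering and avoidance conditions the following are equivalent.
\begin{itemize}
\item[(a)] Some $A\subset\Q$ satisfies the conditions.
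\item[(b)] For infinitely many primes $p$, some $A\subset\Z_p$ satisfies them.
\item[(c)] There is a $\delta>0$ such that for every sufficiently large prime $p$ some $A\subset\Z_p$ satisfies them, and moreover
\[ |M(A)|\le p^{m-\delta} \]
for the matrix $M$ of each avoidance condition, $m$ being its number of rows.
\end{itemize}
There is an algorithm that decides whether they hold.
\end{Th}

\begin{Rem}
Conditions involving an alternative cannot be admitted. The nonnegative rationals satisfy $A\cup(-A)=G$ and $-1\notin 2A$. For an odd prime $p$ the first property gives $|A|>p/2$, hence $2A=\Z_p$.
\end{Rem}

A set is \emph{$l$-universal} if it contains a translate of every set of at most $l$ elements (see \cite{H84}, \cite{ABS}, \cite{Sh}). This is a covering condition, and for $l=2$ it means $A-A=G$.

A matrix satisfies the \emph{columns condition} if its columns can be divided into a sequence of blocks so that the sum of each block is a rational linear combination of the columns in the earlier blocks. In particular, the first block has sum $0$. By Rado's theorem \cite{Ra}, this holds exactly when $Mx=0$ is partition regular.

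\begin{Th}\label{rado}
Let $M$ be an integer matrix with $N$ columns and let $t$ be an integer vector. If $M$ satisfies the columns condition and $Mx=t$ has a rational solution, then for all large primes $p$ every $N$-universal set $A\subset\Z_p$ has $t\in M(A)$. Otherwise, for every $l$ and all large primes $p$ there is an $l$-universal set $A\subset\Z_p$ with $t\notin M(A)$.
\end{Th}

Thus Haight's phenomenon is the finite form of the fact that the equation $x_1+\dots+x_k=0$ is not partition regular.

We turn to the exponent. If $M$ is an $m\times L$ matrix and $M(S)=\Z_q^m$, then $|S|\ge q^{m/L}$. So every such \emph{linear covering} by $kA$ gives a lower bound for $|kA|$. We find the best bound of this kind.

\begin{Th}\label{exact}
Let $l\ge2$.
\begin{itemize}
\item[(a)] For every $k$ there is an $m\times L$ integer matrix $M$ with $m/L=1-l^{-k}$ such that $M(kA)=\Z_q^m$ for every $q$ and every $l$-universal $A\subset\Z_q$.
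\item[(b)] Take finitely many pairs $(k,M)$, where $M$ is an $m\times L$ integer matrix with
\[ m/L>1-l^{-k} . \]
There is a $\delta>0$ such that for all large $q$ some $l$-universal set $A\subset\Z_q$ satisfies $|M(kA)|\le q^{m-\delta}$ for each of these pairs.
\end{itemize}
In particular, for every $K$ and all large $q$ there is an $l$-universal set $A\subset\Z_q$ such that, for each $k\le K$, the set $kA$ is $l^k$-universal but not $(l^k+1)$-universal.
\end{Th}

Part (a) is known. It is the supermultiplicativity of universality under addition; see Shkredov \cite{Sh}, where the tightness of that inequality is also discussed. The new part is (b). Its case $l=2$, $M=(1)$ is the Haight--Ruzsa theorem.

By part (a), an $l$-universal set has $|kA|\ge q^{1-l^{-k}}$. The saving here has the right order in $l$ for cardinalities too.

\begin{Th}\label{order}
For every $k$ there is a $c_k>0$ such that for every $l\ge2$ and $q>q_0(k,l)$ some $l$-universal set $A\subset\Z_q$ satisfies
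\[ |kA|\le q^{1-c_kl^{-k}} . \]
\end{Th}

Let $\alpha_k$ be the best exponent in \eqref{ruzsa} for sets of integers.

\begin{Prob}
Does $1-\alpha_k$ decrease faster than every exponential function of $k$?
\end{Prob}

By Theorem \ref{exact}, no fixed linear covering can improve on $2^{-k}$.

\section{Forced equations}\label{forced}

Covering conditions will be met by means of a function $\varphi:G^r\to G^s$. So we first study \emph{equations} of the form
\begin{equation}\label{eq}
\sum_{i=1}^N\bigl(U_i\varphi(z_i)+W_iz_i\bigr)=t
\end{equation}
in unknowns $z_1,\dots,z_N\in G^r$. Here $U_i$ and $W_i$ are integer matrices of size $m\times s$ and $m\times r$, and $t\in\Z^m$. For $C\subset\{1,\dots,N\}$ put
\[ U_C=\sum_{i\in C}U_i,\qquad W_C=\sum_{i\in C}W_i . \]
We write $\im$ for the rational span of the columns of a matrix.

We call \eqref{eq} \emph{forced} if there is an ordered partition $C_1,\dots,C_e$ of $\{1,\dots,N\}$ such that the spaces
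\[ V_0=\{0\},\qquad V_j=V_{j-1}+\im W_{C_j} \]
satisfy
\begin{equation}\label{chain}
\im U_{C_j}\subset V_{j-1}\quad(1\le j\le e)
\end{equation}
and $t\in V_e$. This can be checked by a finite search.

\begin{Lemma}\label{solvable}
A forced equation has a solution for every function $\varphi$, provided that $G=\Q$, or $G=\Z_p$ with a sufficiently large prime $p$.
\end{Lemma}

\begin{proof}
Put $V_j(G)=W_{C_1}G^r+\dots+W_{C_j}G^r$. The assumptions are expressed by finitely many rational matrix identities, which remain true modulo large primes. Hence $U_{C_j}G^s\subset V_{j-1}(G)$ and $t\in V_e(G)$.

Start with $t_e=t$. Given $t_j\in V_j(G)$, choose $z$ so that $t_j-W_{C_j}z\in V_{j-1}(G)$, and put $z_i=z$ for all $i\in C_j$. Then
\[ t_{j-1}=t_j-W_{C_j}z-U_{C_j}\varphi(z)\in V_{j-1}(G), \]
and we continue. We end with $t_0=0$, which is \eqref{eq}.
\end{proof}

In the opposite case each partition has its own obstruction.

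\begin{Lemma}\label{dual}
Suppose that \eqref{eq} is not forced, and let $\pi$ be a partition of $\{1,\dots,N\}$. There is a nonzero row vector $\xi\in\Z^m$ such that
\begin{itemize}
\item[(i)] every block $C$ of $\pi$ with $\xi U_C=0$ also has $\xi W_C=0$;
\item[(ii)] if $\xi U_C=0$ for all blocks, then $\xi t\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Start with $V=\{0\}$. As long as there is an unmarked block with $\im U_C\subset V$, mark it and replace $V$ by $V+\im W_C$. At the end, the marked blocks have $\im U_C,\im W_C\subset V$, and the unmarked ones have $\im U_C\not\subset V$. If all blocks are marked, then $t\notin V$, since the equation is not forced.

A rational vector space is not a finite union of proper subspaces. So there is an integer vector $\xi\perp V$ such that $\xi U_C\ne0$ for every unmarked block, and $\xi t\ne0$ if there is no unmarked block. It has the required properties.
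\end{proof}

\begin{Lemma}\label{rational}
Given finitely many equations with the same $r,s$, none of them forced, there is a function $\varphi:\Q^r\to\Q^s$ for which none of them has a solution.
\end{Lemma}

\begin{proof}
A solution determines a partition $\pi$ according to the coincidences among the $z_i$. Let $z_C$ be the common value on the block $C$, and take $\xi$ from Lemma \ref{dual}. By (i),
\begin{equation}\label{scalar}
\sum_{C:\ \xi U_C\ne0}\bigl(\xi U_C\varphi(z_C)+\xi W_Cz_C\bigr)=\xi t ,
\end{equation}
where the $z_C$ are distinct. By (ii) the sum cannot be empty.

Enumerate $\Q^r$ and define $\varphi$ one point at a time. At each step there are finitely many relations \eqref{scalar} that involve the new point and otherwise only earlier points. Each confines the new value to an affine hyperplane of $\Q^s$. We choose a value outside these hyperplanes.
\end{proof}

\section{The construction}

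In this section we prove the finite analogue of Lemma \ref{rational}. The argument just given is not available, since there would be far more forbidden hyperplanes than possible values. Instead we arrange that at some digit the arguments fall into classes on which $\varphi$ can be prescribed separately. The next lemma is a form of Ruzsa's induction on the level.

\begin{Lemma}\label{colour}
Let $N,b$ be positive integers and $\Sigma=\{0,1\}^b$. There are a set $T$ with $|T|\le N(Nb)^{N-1}$ and colourings
\[ \col_v:\Sigma^T\to\{1,\dots,N\}\qquad(v\in T) \]
with the following property. For any words $w_1,\dots,w_N\in\Sigma^T$ there is a $v\in T$ such that
\[ \col_v(w_i)=\col_v(w_j)\quad\text{implies}\quad w_i(v)=w_j(v). \]
\end{Lemma}

\begin{proof}
Let $T$ be the rooted tree of depth $N-1$ in which the children of each inner vertex are indexed by the pairs $(a,\beta)$, $1\le a\le N$, $1\le\beta\le b$. At the root every word has colour $1$. Let $v$ have depth $d$ and let $v'$ be its child $(a,\beta)$. We put $\col_{v'}(w)=d+2$ if $\col_v(w)=a$ and the $\beta$'th bit of $w(v)$ is $1$. Otherwise we put $\col_{v'}(w)=\col_v(w)$. Thus only colours up to $d+1$ occur at depth $d$.

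Given the words, we walk down from the root, keeping the property that at depth $d$ they have exactly $d+1$ colours. Suppose that the present vertex $v$ is not suitable. Then two words of the same colour $a$ differ in some bit $\beta$ of their letter at $v$. In particular $d+2\le N$, so $v$ has children. At the child $(a,\beta)$ this colour class splits in two and the others are unchanged. We move there. The walk must stop, and it stops at a suitable vertex.
\end{proof}

Say that an equation \emph{uses} a coordinate of $G^r$ if the corresponding column of some $W_i$ is nonzero. Its \emph{height} is the largest among $m$, $N$, $s$, the number of used coordinates, and the absolute values of the entries of the $U_i$, the $W_i$ and $t$.

\begin{Lemma}\label{finite}
For every $H$ there is a $c>0$ with the following property. Take $h$ equations of height at most $H$ with the same $r,s$, none of them forced. For every sufficiently large $q$ there are a function $\varphi:\Z_q^r\to\Z_q^s$ and a nonzero $g\in\Z_q$ such that the left side of each equation never equals $gt$, and takes at most $q^{m-c/h}$ values.
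\end{Lemma}

\begin{proof}
While dealing with an equation we ignore the coordinates that it does not use. There are then only finitely many possible equations, and all implied constants below depend on $H$ only.

Fix an equation. For each partition $\pi$ take $\xi$ from Lemma \ref{dual}. We claim that there are rational linear maps
\[ f_C(z,\gamma)=\Lambda_Cz+\gamma\kappa_C\qquad(C\in\pi), \]
where $\gamma$ is a scalar variable, and an integer $\mu\ne\xi t$ such that identically
\begin{equation}\label{identity}
\sum_{C\in\pi}\xi\bigl(U_Cf_C(z_C,\gamma)+W_Cz_C\bigr)=\mu\gamma .
\end{equation}
Indeed, by (i) we can solve $\xi U_C\Lambda_C=-\xi W_C$ for every block. If some $\xi U_C\ne0$, we choose the $\kappa_C$ so that $\mu=\xi t+1$. Otherwise $\mu=0$, which differs from $\xi t$ by (ii).

Let $F$ be the set of all the maps $f_C$, over all partitions. An \emph{instruction} is a map $\iota:\{1,\dots,N\}\to F$. There are $O(1)$ instructions.

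Next we introduce digits. Let $B$ be a prime, sufficiently large in terms of $H$. Then the maps in $F$ make sense modulo $B$, and no $\xi$ vanishes modulo $B$. Put $\gamma=\lfloor\sqrt B\rfloor$ and define $n$ by $B^n\le q<B^{n+1}$. For $x\in\Z_q$ and $1\le j\le n$ put
\[ d_j(x)=\bigl\lfloor B\{B^{j-1}x/q\}\bigr\rfloor . \]
These are the first $n$ digits of $x/q$ in base $B$. A string of $n$ digits corresponds to an interval of length $B^{-n}$, so it belongs to at least one and at most $B$ residues. Further, for integers $a_i$ we have
\begin{equation}\label{carry}
d_j\Bigl(\sum a_ix_i\Bigr)\equiv\sum a_id_j(x_i)+\varepsilon\pmod B,
\qquad|\varepsilon|\le\sum|a_i| .
\end{equation}
This holds because $x\mapsto B\{B^{j-1}x/q\}$ is additive modulo $B$, and $d_j$ differs from it by less than $1$. We apply $d_j$ to vectors coordinatewise. Let $g$ be a residue all of whose $n$ digits are $\gamma$; clearly $g\ne0$.

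Now we define $\varphi$. For each equation apply Lemma \ref{colour} with $b=O(\log B)$, so large that a letter can record one digit of each used coordinate for each instruction. The number of pairs $(v,\iota)$, where $v\in T$, is $O((\log B)^{N-1})$. Hence it is at most
\[ \ell=\lceil(\log B)^H\rceil . \]
Allot to each equation $\lfloor n/(h\ell)\rfloor$ \emph{bands} of $\ell$ positions from $\{1,\dots,n\}$, all the bands being disjoint. In each band label distinct positions by the pairs $(v,\iota)$ of its equation.

In a given band, a vector $z\in\Z_q^r$ determines a word $w\in\Sigma^T$. Its letter $w(v)$ records the digits of the used coordinates of $z$ at all the positions $(v,\iota)$ with this $v$. At the position $j$ labelled $(v,\iota)$ we prescribe
\[ d_j(\varphi(z))\equiv f\bigl(d_j(z),\gamma\bigr)\pmod B,
\qquad\text{where } f=\iota\bigl(\col_v(w)\bigr). \]
At unlabelled positions we prescribe the digit $0$. Let $\varphi(z)$ be any vector with these digits.

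Let $y$ be the value of the left side of an equation at $z_1,\dots,z_N$, and consider one of the bands of this equation. Apply Lemma \ref{colour} to the words of $z_1,\dots,z_N$ in this band. We get a vertex $v$. Let $\pi$ be the partition of the indices by their colours at $v$. Take an instruction $\iota$ that sends the colour of each block $C$ to $f_C$, and let $j$ be the position $(v,\iota)$.

For $i\in C$ the used coordinates of $d_j(z_i)$ form a vector $\zeta_C$ that does not depend on $i$, and $d_j(\varphi(z_i))\equiv f_C(\zeta_C,\gamma)$. So \eqref{identity} and \eqref{carry} give
\begin{equation}\label{digit}
\xi\,d_j(y)\equiv\mu\gamma+O(1)\pmod B ,
\end{equation}
with the $\xi$ and $\mu$ that belong to $\pi$.

If $y=gt$, then also $\xi\,d_j(y)\equiv(\xi t)\gamma+O(1)$, whence
\[ (\mu-\xi t)\gamma\equiv O(1)\pmod B . \]
This is impossible for large $B$, since $\mu-\xi t$ is a bounded nonzero integer and $\gamma=\lfloor\sqrt B\rfloor$.

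It remains to count the values. For a fixed position and partition, a proportion $O(1/B)$ of the digit vectors satisfy \eqref{digit}. So among all ways of filling a band with digit vectors, the proportion for which \eqref{digit} holds with some $j$ and $\pi$ is $O(\ell/B)\le1/2$. Every value $y$ satisfies this restriction in every band of its equation. Hence the number of values is at most
\[ B^m\cdot B^{nm}\,2^{-\lfloor n/(h\ell)\rfloor}\le q^{m-c/h},
\qquad c=\frac1{2\ell\log_2B}, \]
for large $q$.
\end{proof}

When $q=p$ is prime, we can replace $\varphi(z)$ by $g^{-1}\varphi(gz)$. This multiplies the sets of values by $g^{-1}$, so we may then take $g=1$.

\section{From functions to sets}

\begin{proof}[Proof of Theorem \ref{transfer}]
If there is no covering condition, the empty set will do. Otherwise we combine the covering conditions into one, $P(A)\supset Q(G)$, by forming block diagonal matrices. Let $P$ have $n$ columns and $Q$ have $r$. Throughout, $G$ is $\Q$ or $\Z_p$ with $p$ so large that the ranks of the matrices involved do not change modulo $p$.

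If $\im Q\not\subset\im P$, then (a), (b) and (c) all fail. Otherwise, after multiplying $Q$ by a positive integer, which does not change the condition in $\Q$ or for large $p$, we have $Q=PR$ with an integer matrix $R$. Let $S$ be an integer $n\times s$ matrix whose columns span the kernel of $P$; we take a zero column if the kernel is trivial.

The solutions of $Px=Qz$ are the vectors $x=Su+Rz$ with $u\in G^s$. Thus $A$ satisfies the covering condition if and only if, for some $\varphi:G^r\to G^s$, it contains
\[ A_\varphi=\{S_\tau\varphi(z)+R_\tau z : z\in G^r,\ 1\le\tau\le n\}, \]
where $S_\tau,R_\tau$ are the rows of $S$ and $R$.

Consider an avoidance condition $t\notin M(A)$, and let $a_1,\dots,a_N$ be the columns of $M$. To each choice of $\tau_1,\dots,\tau_N\in\{1,\dots,n\}$ we attach the equation
\[ \sum_{i=1}^N a_i\bigl(S_{\tau_i}\varphi(z_i)+R_{\tau_i}z_i\bigr)=t . \]
The set $M(A_\varphi)$ is the union of the sets of values of these left sides. In this way the whole list gives finitely many equations.

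If one of them is forced, then (a), (b) and (c) fail by Lemma \ref{solvable}. If none is, then Lemma \ref{rational} gives (a), and Lemma \ref{finite} gives (c) and hence (b). Testing these equations is the required algorithm.
\end{proof}

For universal sets the description is simpler, and it is valid for every modulus. A set is $l$-universal if and only if, for some $\varphi:G^l\to G$, it contains
\begin{equation}\label{universal}
A_\varphi=\{\varphi(z)+z(\tau) : z\in G^l,\ 1\le\tau\le l\},
\end{equation}
where $z(\tau)$ is the $\tau$'th coordinate of $z$.

\begin{proof}[Proof of Theorem \ref{rado}]
With \eqref{universal}, the equations belonging to $t\in M(A_\varphi)$ are
\[ \sum_{i=1}^N a_i\bigl(\varphi(z_i)+z_i(\tau_i)\bigr)=t . \]
Here $U_C=\sum_{i\in C}a_i$, and $\im W_C$ is contained in the span of the $a_i$, $i\in C$. So if one of these equations is forced, then $M$ satisfies the columns condition and $t\in\im M$. If none is forced, we apply Lemma \ref{finite}.

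For the converse take $l=N$ and $\tau_i=i$. Then $\im W_C$ equals the span of the $a_i$, $i\in C$. Now the columns condition together with $t\in\im M$ says exactly that the equation is forced, and Lemma \ref{solvable} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
The set $kA_\varphi$ is the union of the sets of values of the left sides of the $l^k$ equations
\[ \sum_{i=1}^k\bigl(\varphi(z_i)+z_i(\tau_i)\bigr)=1 . \]
None is forced, since $U_C=|C|\ne0$ for every block. Their height is at most $k$, whatever $l$ is. Lemma \ref{finite} gives $|kA_\varphi|\le l^kq^{1-cl^{-k}}$ with $c=c(k)$, and we take $c_k=c/2$.
\end{proof}

\section{The exponent}

In this section we prove Theorem \ref{exact}. We need to know how fast the spaces $V_j$ can grow. The answer is a linear analogue of Kraft's inequality for $l$-ary trees.

\begin{Lemma}\label{kraft}
Let $X_0\subset X_1\subset\dots\subset X_e=\Q^L$ be subspaces. Suppose that each $X_j$, $j\ge1$, is spanned by $X_{j-1}$ and $l$ vectors with nonnegative integer coordinates, whose sum $n_j$ lies in $X_{j-1}$. Put $n=n_1+\dots+n_e$. Then
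\[ \sum_{a=1}^L l^{-n(a)}\le\dim X_0 . \]
\end{Lemma}

\begin{proof}
Call $I\subset\{1,\dots,L\}$ a \emph{base} for a subspace $X$ if restriction to the coordinates in $I$ is a bijection from $X$ to $\Q^I$. Put
\[ w_j(a)=l^{-(n_1(a)+\dots+n_j(a))},\qquad
\Phi_j=\max_I\sum_{a\in I}w_j(a), \]
the maximum being over the bases for $X_j$. Then $\Phi_0=\dim X_0$, and $\Phi_e$ is the sum in the statement. We show that $\Phi_j\le\Phi_{j-1}$.

Let $d=\dim X_j-\dim X_{j-1}$. Since $n_j\in X_{j-1}$, we have $d\le l-1$. As $w_j\le w_{j-1}$, we may assume $d\ge1$. Take a base $I$ for $X_j$, and let $\Xi$ be the space of vectors supported on $I$ and orthogonal to $X_{j-1}$. It has dimension $d$. Put
\[ E=\{a\in I:n_j(a)>0\}. \]

If $\xi\in\Xi$ vanishes on $E$, then it is orthogonal to each of the $l$ new vectors, since by nonnegativity these vanish wherever $n_j$ does. So $\xi\perp X_j$, and as $I$ is a base, $\xi=0$. In particular $E$ is not empty. Let $a^*$ be an element of $E$ at which $w_{j-1}$ is largest.

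If $\xi\in\Xi$ vanishes on $E\setminus\{a^*\}$, then $\xi\perp n_j$ shows that it vanishes at $a^*$ as well, so again $\xi=0$. Hence there is a set $J\subset E\setminus\{a^*\}$ of $d$ elements such that restriction maps $\Xi$ bijectively to $\Q^J$.

We claim that $I\setminus J$ is a base for $X_{j-1}$. It has the right size. If $x\in X_{j-1}$ vanishes on $I\setminus J$, then its restriction to $J$ is orthogonal to all of $\Q^J$. So $x$ vanishes on $I$, and $x=0$.

Finally, on $E$ we have $w_j\le w_{j-1}/l$, so
\[ \sum_{a\in J\cup\{a^*\}}w_j(a)\le\frac{d+1}{l}\,w_{j-1}(a^*)\le w_{j-1}(a^*) . \]
Adding the remaining elements of $I$ we get
\[ \sum_{a\in I}w_j(a)\le\sum_{a\in I\setminus J}w_{j-1}(a)\le\Phi_{j-1} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $D_L$ be the $(L-1)\times L$ matrix of the map
\[ (x_1,\dots,x_L)\mapsto(x_1-x_L,\dots,x_{L-1}-x_L). \]
A set $S\subset\Z_q$ is $L$-universal if and only if $D_L(S)=\Z_q^{L-1}$.

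For (a) we show by induction that $kA$ is $l^k$-universal. Divide $l^k$ given elements into $l^{k-1}$ groups of $l$. The $i$'th group lies in a translate $y_i+A$, and the $y_i$ lie in a translate of $(k-1)A$. So $M=D_L$ with $L=l^k$ will do.

For (b) take $A=A_\varphi$ as in \eqref{universal}, and fix one of the pairs $(k,M)$. The set $M(kA)$ is the union of the sets of values of the expressions
\begin{equation}\label{msum}
\sum_{a=1}^L\sum_{i=1}^k M_a\bigl(\varphi(z_{a,i})+z_{a,i}(\tau_{a,i})\bigr),
\end{equation}
where $M_a$ is the $a$'th column of $M$ and the $\tau_{a,i}$ are chosen from $\{1,\dots,l\}$.

Consider one such expression, and an ordered partition $C_1,\dots,C_e$ of the pairs $(a,i)$ that satisfies \eqref{chain}. We claim that $V_e\ne\Q^m$. Define $v_{j,\tau}\in\Z^L$ by
\[ v_{j,\tau}(a)=\#\{i:(a,i)\in C_j,\ \tau_{a,i}=\tau\}, \]
and put $n_j=\sum_\tau v_{j,\tau}$. Then $U_{C_j}=Mn_j$, and the columns of $W_{C_j}$ are the vectors $Mv_{j,\tau}$.

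Suppose that $V_e=\Q^m$. Then $M$ has rank $m$, and the inverse images $X_j=M^{-1}(V_j)$ satisfy the assumptions of Lemma \ref{kraft}. Here $\dim X_0=L-m$, and $n(a)=k$ for every $a$. The lemma gives
\[ Ll^{-k}\le L-m , \]
contrary to the assumption on $M$. This proves the claim.

So the right sides $t$ for which some expression \eqref{msum} gives a forced equation lie in finitely many proper subspaces of $\Q^m$. Choose an integer vector $t$ outside them. Doing this for every pair $(k,M)$, we obtain finitely many equations, none of them forced. Lemma \ref{finite} now gives (b).

The last assertion follows by taking the pairs $(k,D_L)$ with $L=l^k+1$ and $k\le K$.
\end{proof}

\section{Other groups}\label{other}

Inequality \eqref{ruzsa} does not need commutativity. For finite nonempty sets in any group, Ruzsa's triangle inequality gives $|X|\,|AA^{-1}|\le|AX|^2$, and induction yields $|A^k|\ge|AA^{-1}|^{1-2^{-k}}$ for the product set $A^k$. In this generality the exponent is exact for cardinalities. For $k=2$ it is the exponent $3/4$ of Freiman and Pigaev \cite{FP}.

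\begin{Th}
For every $k$ there are arbitrarily large sets $A$ in finite metabelian groups such that
\[ |A^k|\le2^k|AA^{-1}|^{1-2^{-k}} . \]
\end{Th}

\begin{proof}
Let $H$ be the additive group of functions from $\{0,1\}^k$ to $\Z_p$. Let $H_{i,\varepsilon}$ be the subgroup of functions that vanish at every point whose $i$'th coordinate is $\varepsilon$. Extend $H$ by an element $\sigma$ of order $k$ that shifts the coordinates cyclically, so that $\sigma H_{i,\varepsilon}\sigma^{-1}=H_{i+1,\varepsilon}$ with indices modulo $k$. Put
\[ A=(H_{1,0}\cup H_{1,1})\,\sigma . \]
Since $H_{1,0}+H_{1,1}=H$, we have $AA^{-1}=H$, which has $p^{2^k}$ elements. On the other hand, $A^k$ is the union of the $2^k$ subgroups $H_{1,\varepsilon_1}+\dots+H_{k,\varepsilon_k}$. The functions in such a subgroup vanish at the point $(\varepsilon_1,\dots,\varepsilon_k)$. Hence $|A^k|\le2^kp^{2^k-1}$.
\end{proof}

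Haight used his theorem to construct a set of reals with $A-A=\R$ all of whose multiple sumsets have measure zero. A limiting form of the same idea shows that for Hausdorff dimension nothing of \eqref{ruzsa} survives.

\begin{Th}
There is a compact set $A\subset\R$ such that $A-A\supset[-1,1]$ and $kA$ has Hausdorff dimension $0$ for every $k$. Consequently $\R$ is the difference set of a $\sigma$-compact additive semigroup of dimension $0$.
\end{Th}

\begin{proof}
Put $Q_0=1$ and choose successively primes $B_j>\max(j,Q_{j-1}^j)$, where $Q_j=B_1\cdots B_j$. Let $\Omega$ be the compact space of sequences $\omega$ of integers with $0\le\omega_j<B_j$. The map $z(\omega)=\sum\omega_j/Q_j$ takes $\Omega$ onto $[0,1]$.

A \emph{task} consists of finitely many distinct initial segments $\sigma_1,\dots,\sigma_e$ of the same length, together with integers $u_i\ge1$ and $0\le v_i\le u_i$ for $1\le i\le e$. There are countably many tasks. Assign a task to each $j$ so that every task occurs infinitely often.

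Suppose that $j$ exceeds both the length of the segments of its task and $\sum u_i$. If $\omega$ begins with $\sigma_i$, define $\psi_j(\omega)\in\{0,\dots,B_j-1\}$ by
\[ u_i\psi_j(\omega)+v_i\omega_j\equiv0\pmod{B_j} . \]
In all other cases put $\psi_j(\omega)=0$. The function $\varphi(\omega)=\sum\psi_j(\omega)/Q_j$ is continuous, so
\[ A=\{\varphi(\omega),\ \varphi(\omega)+z(\omega):\omega\in\Omega\} \]
is a compact subset of $[0,2]$. Clearly $A-A\supset[-1,1]$.

An element of $kA$ has the form
\[ y=\sum_{i=1}^e\bigl(u_i\varphi(\omega^i)+v_iz(\omega^i)\bigr) \]
with distinct $\omega^i$, $u_i\ge1$, $0\le v_i\le u_i$ and $\sum u_i=k$. Adding digit by digit we get $y=\sum y_j/Q_j$ with integers $0\le y_j\le2k(B_j-1)$. Long enough initial segments of the $\omega^i$ are distinct, and together with the $u_i,v_i$ they form a task. For all large $j$ with this task we have $B_j\mid y_j$. For these $j$, the number $y$ exceeds a multiple of $1/Q_{j-1}$ by at most $2k/Q_j$.

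For a given $j$, the points of $[0,2k]$ with the last property lie in $2kQ_{j-1}+1$ intervals of length $2k/Q_j$. Every point of $kA$ is so covered for infinitely many $j$. Since $\sum_jQ_{j-1}Q_j^{-\varepsilon}$ converges for every $\varepsilon>0$, the dimension of $kA$ is $0$. The required semigroup is $\bigcup_k kA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} N. Alon, B. Bukh and B. Sudakov, \emph{Discrete Kakeya-type problems and small bases}, Israel J. Math. 174 (2009), 285--301.

\bibitem{BS} F. Baader and K. U. Schulz, \emph{Unification in the union of disjoint equational theories: combining decision procedures}, J. Symbolic Comput. 21 (1996), 211--243.

\bibitem{FP} G. A. Freiman and V. P. Pigaev, \emph{The relation between the invariants $R$ and $T$} (Russian), Kalinin. Gos. Univ., Moscow, 1973, 172--174.

\bibitem{H73} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika 20 (1973), 109--118.

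\bibitem{H84} J. A. Haight, \emph{An $F_\sigma$ semigroup of zero measure which contains a translate of every countable set}, Th\'eorie analytique des nombres 1 (1984--1985), talk 29, 1--9.

\bibitem{Kr} N. Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}, arXiv:2606.27087.

\bibitem{Mi} L. Mili\'cevi\'c, \emph{Small sets with large difference sets}, arXiv:1705.08760.

\bibitem{Na} M. B. Nathanson, \emph{Comparison estimates for linear forms in additive number theory}, J. Number Theory 184 (2018), 1--26.

\bibitem{Pe} L. Pebody, \emph{The dilate rollercoaster}, arXiv:2611.00217.

\bibitem{Ra} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933), 424--470.

\bibitem{Ru} I. Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

\bibitem{Sh} I. D. Shkredov, \emph{On universal sets and sumsets}, arXiv:2404.01529.

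\end{thebibliography}

\end{document}
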